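\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hS}{\widehat S}

\begin{document}
\title{A colouring Theorem for prime graphs of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prime graph of a finite group $G$ has the prime divisors of $|G|$ as its
vertices, two of them being adjacent when their product is the order of an element.
We show that, if at most $t$ vertices are pairwise nonadjacent, then the vertices
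can be partitioned into $t+1$ cliques. This is best possible for every $t\geq2$.
The case $t=2$ settles Maslova's Problem 19.52 in the Kourovka Notebook. The proof
passes to sections of very restricted structure, resembling the rarefied subgroups
of Fumagalli, Leinen and Puglisi. Their method bounds the number of primes
dividing $|G|$ by a cubic function of the largest number of primes dividing an
element order.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{prime graph}, or Gruenberg--Kegel graph, $\Gamma(G)$ of a finite group $G$
is defined on the set $\pi(G)$ of prime divisors of $|G|$, by joining distinct primes
$p$ and $r$ whenever $G$ has an element of order $pr$. We write $t(G)$ for the largest
number of pairwise nonadjacent vertices, and $\theta(G)$ for the least number of
cliques into which $\pi(G)$ can be partitioned. Thus $\theta(G)$ is the chromatic
number of the complement of $\Gamma(G)$, and $t(G)\leq\theta(G)$.

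Lucido \cite{Lu} showed that $t(G)\leq2$ when $G$ is solvable. Gruber, Keller, Lewis,
Naughton and Strasser \cite{GKLNS} then proved that a graph is isomorphic to the prime
graph of a finite solvable group if and only if its complement is triangle-free and
$3$-colourable. Maslova asked in \cite[Problem 19.52]{Kou} whether there is a
nonsolvable group $G$ with $t(G)\leq2$ whose prime graph is not isomorphic to that of
a solvable group. There is no such group among the almost simple ones \cite{GM}.
Groups whose nonabelian composition factors come from certain short lists have been
studied in \cite{FHK} and \cite{EKPS}. We know of no earlier result which allows
arbitrary composition factors.

Our purpose is to solve this problem, together with its analogue for every value of
$t(G)$.

\begin{thm}\label{main}
Every finite group $G$ satisfies $\theta(G)\leq t(G)+1$.
\end{thm}

\noindent
The Classification of Finite Simple Groups is used throughout.

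One step resembles the method of Fumagalli, Leinen and Puglisi \cite{FLP}. To study the
nonsolvable length, they descend to a \emph{rarefied} subgroup by two moves. One is to
take the normalizer of a subgroup whose conjugacy class is invariant, which shrinks a
layer of the group and keeps everything above it. The other is to take a minimal
supplement, which pushes a layer into the Frattini subgroup. A bound on $t(G)$ is not
inherited by subgroups, so we cannot rarefy $G$ once and for all. The absence of
elements of order $pr$ is inherited, however, and we rarefy separately for each missing
edge. This leaves a question on fixed-point-free elements in Frattini extensions of
simple groups.

Frattini arguments have been applied to prime graphs since the work of Gruenberg and
Kegel (see \cite{Wi}, \cite{Va}), and our treatment of the primes which divide only
abelian composition factors follows the pattern of \cite{GKLNS}. We also rely on the
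description of the prime graphs of simple groups in \cite{LMMVZ}.

In the last section we deduce that Maslova's question has a negative answer, and we
show that our bound is sharp.

\medskip
\noindent{\bf Theorem \ref{maslova} }{\sl If $G$ is a finite group with $t(G)\leq2$,
then $\Gamma(G)$ is isomorphic to the prime graph of a finite solvable group.}

\medskip
\noindent{\bf Theorem \ref{sharp} }{\sl For every $t\geq2$ there is a finite group $G$
with $t(G)=t$ and $\theta(G)=t+1$.}

\medskip
The two moves also apply to a related question. Let $\sigma(G)$ be the largest number
of distinct primes dividing the order of an element of $G$. Zhang \cite{Zh} bounded
$|\pi(G)|$ in terms of $\sigma(G)$, and Keller \cite{Ke} found a linear bound for
solvable groups (see also \cite{JK}). For arbitrary groups Moret\'o \cite{Mo} gave a
polynomial bound, and the best one known to us is the quartic bound of Hung and Yang
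\cite{HY}.

\medskip
\noindent{\bf Theorem \ref{cubic} }{\sl There is a constant $c$ such that
$|\pi(G)|\leq c\,\sigma(G)^3$ for every finite group $G$.}

\section{Preliminaries}

All groups are finite, apart from algebraic groups. Composition factors are counted
with multiplicity. If a section of $G$ has an element of order $pr$, then so has $G$.
We use this without further comment.

\begin{defi}
Distinct primes $p,r\in\pi(G)$ are \emph{separated} if they are not adjacent in
$\Gamma(G)$. A \emph{colouring} of a set of primes is an assignment of colours in which
separated primes receive different colours. A prime $p\in\pi(G)$ is \emph{thin} if the
Sylow $p$-subgroups of $G$ are cyclic or generalized quaternion.
\end{defi}

\begin{lemma}\label{frattini}
Let $K\unlhd G$, and let $p$ and $r$ be separated primes dividing $|G:K|$ and $|K|$
respectively.
\begin{enumerate}
\item A Sylow $p$-subgroup of $G/K$ is a quotient of a cyclic or generalized
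quaternion group.
\item If $p\nmid|K|$, then $p$ is thin.
\item If $p\nmid|K|$ and $K$ has cyclic Sylow $r$-subgroups, then $p$ divides $|G:G'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be a Sylow $r$-subgroup of $K$ and $N=N_G(R)$, so that $G=KN$. A Sylow
$p$-subgroup of $N$ acts on $R$ as a Frobenius complement, and is therefore cyclic or
generalized quaternion. This gives (1) and (2). In (3), the group $N/C_N(R)(N\cap K)$
is an abelian quotient of $G/K$ of order divisible by $p$.
\end{proof}

By (2), if two separated primes are not thin, then in any chief series the lowest
factor of order divisible by one of them has order divisible by both.

The next fact is classical.

\begin{lemma}\label{cyclic}
Suppose that $G$ has cyclic Sylow $p$-subgroups, and that $p$ divides the order of a
nonabelian composition factor. Then $p$ divides the order of no other composition
factor.
\end{lemma}
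\begin{proof}
Let $P$ be a Sylow $p$-subgroup, and suppose that $1<P_0=P\cap K<P$ for some
$K\unlhd G$. A $p'$-automorphism of $P$ is trivial as soon as it is trivial on $P_0$
or on $P/P_0$. Hence $KP$ has a normal $p$-complement by Burnside's theorem. After
factoring out $O_{p'}(K)$ we have $P_0\unlhd G$. Now $C_G(P_0)$ has a normal
$p$-complement for the same reason, and $G/C_G(P_0)$ is abelian. So $G$ is
$p$-solvable, a contradiction. Thus $p$ divides the order of just one chief factor,
which is simple because $P$ is cyclic.
\end{proof}

\begin{lemma}\label{two}
If distinct primes $p$ and $r$ divide the orders of two different nonabelian
composition factors of $G$, then they are adjacent.
\end{lemma}
\begin{proof}
Suppose that they are separated. Then the two factors lie in different chief factors.
By symmetry, and passing to a quotient, we may assume that $r$ divides the order of a
nonabelian minimal normal subgroup $X=S^k$, and that $p$ divides the order of a
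nonabelian composition factor $T$ of $G/X$.

Let $K$ be the kernel of the action of $G$ on the components of $X$. Since
$p\nmid|C_G(X)|$ and $K/XC_G(X)$ is solvable, $T$ is a composition factor of $G/K$.
So $k>1$, and therefore $p\nmid|S|$. In particular $p$ is odd. By Lemmas
\ref{frattini}(2) and \ref{cyclic} we get $p\nmid|K|$. An element of order $p$ then has
a cycle of length $p$ on the components, and it centralizes a diagonal copy of $S$ in
their product. This is a contradiction.
\end{proof}

We shall need the following theorem of Hall--Higman type, see \cite[(36.2)]{As}.

\begin{lemma}\label{HH}
Let $p,s,r$ be distinct primes with $p$ odd. Let $x$ of order $p$ act nontrivially on
an $s$-group $U$, and let $V$ be a faithful $\mathbb F_r[U\langle x\rangle]$-module
with $C_V(x)=0$. Then $s=2$, $p$ is a Fermat prime, and $U$ is nonabelian.
\end{lemma}

\section{Some auxiliary results on finite simple groups}

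In this section $S$ is a nonabelian simple group. The \emph{closed neighbourhood} of a
vertex consists of the vertex and its neighbours. Two vertices are \emph{twins} if they
have the same closed neighbourhood. A vertex is \emph{simplicial} if its closed
neighbourhood is a clique.

\begin{lemma}\label{split}
The set $\pi(S)$ is a disjoint union $Y_0\cup Y_1\cup\dots\cup Y_k$, where $Y_0$ is a
possibly empty clique of $\Gamma(S)$ containing no simplicial vertex, and
$Y_1,\dots,Y_k$ are classes of twins with no edges between different classes.
\end{lemma}
\begin{proof}
By \cite{LMMVZ}, the graph obtained from $\Gamma(S)$ by identifying twins is split,
that is, its vertex set is the disjoint union of a clique and an independent set.
This is the assertion, except for the condition on simplicial vertices.

Let $v\in Y_0$ be simplicial. If $v$ were adjacent to $u\in Y_i$ with $i>0$, both
would have closed neighbourhood $Y_0\cup Y_i$, although they are not twins. So the
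closed neighbourhood of $v$ is $Y_0$. The simplicial vertices of $Y_0$, if there are
any, thus form one class of twins, which we remove from $Y_0$ and add to the list.
\end{proof}

We refer to \cite{GLS} and \cite{MT} for standard facts on groups of Lie type, and we
count the Tits group as sporadic. When $S$ is of Lie type we write $S=\hS/Z(\hS)$,
where $\hS=\hS(q)$ is the simply connected version, $\ell$ is the characteristic, and
$q=\ell^b$ is the parameter in the usual names $\PSU_n(q)$, ${}^3D_4(q)$, ${}^2B_2(q)$,
and so on.

Let $\Sigma=\Sigma(S)$ consist of the prime $2$, the prime divisors of $|Z(\hS)|$, and
also the prime $3$ in types $D_4$ and ${}^3D_4$. For the other simple groups put
$\Sigma=\{2\}$. For $p\in\Sigma$ the Sylow $p$-subgroups of $S$ are not cyclic.

\begin{lemma}\label{subfield}
Let $S$ be of Lie type, let $f$ be an odd prime dividing $b$, and put $q_0=q^{1/f}$.
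Then $|\hS(q_0)|$ is divisible by every prime in $\Sigma\cup\{\ell\}$ and, if
$\ell=2$, by every Fermat prime in $\pi(S)$.
\end{lemma}
\begin{proof}
The first claim is clear, since $|\SL_n(q_0)|$ and $|\mathrm{SU}_n(q_0)|$ are divisible
by all primes up to $n$. The units modulo a Fermat prime $p$ form a $2$-group, so
$q^i\equiv\pm1\pmod p$ implies $q_0^i\equiv\pm1\pmod p$, with the same sign. Moreover
$p$ can divide $q^8+q^4+1$ only if $p=3$. The second claim now follows from the order
formulas.
\end{proof}

\begin{lemma}\label{outer}
Let $S\leq A\leq\mathrm{Aut}(S)$.
\begin{enumerate}
\item Any two primes in $\Sigma\cap\pi(A/S)$ are adjacent in $\Gamma(A)$.
\item Let $f\in\pi(A/S)\setminus\Sigma$. Then $S$ is of Lie type, $f$ divides $b$ and
$|A:A'|$, and $f$ is adjacent in $\Gamma(A)$ to every other prime dividing
$|\hS(q^{1/f})|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $\Sigma$ contains an odd prime. Then $S$ is linear or unitary of
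dimension at least $3$, or of type $D_4$, ${}^3D_4$, $E_6$ or ${}^2E_6$, and all primes
in $\Sigma$ divide $|\PSL_2(q)|$. Unless $S$ is $\PSL_3(q)$ or $\PSU_3(q)$, it has a
section $\PSL_2(q)\times\PSL_2(q)$, and we are done.

In the two remaining cases $\Sigma=\{2,3\}$. For odd $q$, the subgroup $\SL_2(q)$ has an
element of order $6$. For even $q$, the group generated by the field automorphisms and
the inverse-transpose map projects isomorphically onto a subgroup of index $3$ in
$\mathrm{Out}(S)$; here we use an orthonormal basis in the unitary case. So $A$
contains a conjugate of an involution from this group, and such an involution
centralizes a permutation matrix of order $3$.

(2) The group $\mathrm{Out}(S)$ has a normal Hall $\Sigma$-subgroup, with a cyclic
complement consisting of field automorphisms. Hence $f$ divides $b$ and $|A:A'|$, and
$A$ contains a conjugate of a field automorphism of order $f$. The latter centralizes
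the image of $\hS(q^{1/f})$ in $S$, whose order has the same prime divisors as
$|\hS(q^{1/f})|$.
\end{proof}

\begin{lemma}\label{regular}
Let $S$ be of Lie type and $p\in\pi(S)\setminus(\Sigma\cup\{\ell\})$. Suppose that $p$
is separated in $S$ from some prime in $\Sigma\cup\{\ell\}$. Then the centralizer in
$\hS$ of each element of order $p$ is a maximal torus. Moreover $p$ is separated in $S$
from $\ell$, and is simplicial in $\Gamma(S)$.
\end{lemma}
\begin{proof}
Let $x\in\hS$ have order $p$. Its centralizer in the algebraic group is connected and
reductive, and $C_{\hS}(x)$ maps onto the centralizer of the image of $x$ in $S$.
Suppose that the former is not a torus. Then $C_{\hS}(x)$ contains a group of Lie type
in characteristic $\ell$, whose image in $S$ has order divisible by $2$ and by $\ell$.
If $\Sigma\neq\{2\}$, then $S$ is not a Suzuki or Ree group, and this image involves
$\PSL_2(q)$. In either case $p$ is adjacent to all of $\Sigma\cup\{\ell\}$, a
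contradiction.

So the elements of order $p$ in $S$ have abelian centralizers of order prime to $\ell$.
Choose one of them in the centre of a Sylow $p$-subgroup $P$, and let $T$ be its
centralizer. Then $P\leq T$, and $T$ is the centralizer of every element of order $p$
in $P$. The closed neighbourhood of $p$ is therefore the clique $\pi(T)$.
\end{proof}

A prime in $\pi(S)\setminus\Sigma$ will be called \emph{anisotropic} if it divides the
order of no proper parabolic subgroup of $S$.

\begin{lemma}\label{classical}
If $S$ is a classical group, its anisotropic primes form a clique of $\Gamma(S)$.
\end{lemma}
\begin{proof}
Compare $|S|$ with the orders of the stabilizers of a singular point and of a maximal
totally singular subspace (of a point, in the linear case). One finds that every
anisotropic prime divides
\begin{itemize}
\item $(q^n-1)/(q-1)$, for $\PSL_n(q)$;
\item $(q^j+1)/(q+1)$, where $j$ is the odd member of $\{n-1,n\}$, for $\PSU_n(q)$;
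\item $q^n+1$, for $\mathrm{PSp}_{2n}(q)$, $\Omega_{2n+1}(q)$ and
$\mathrm P\Omega_{2n}^-(q)$;
\item $q^{n-1}+1$, for $\mathrm P\Omega^+_{2n}(q)$.
\end{itemize}
In each case this number divides the order of a maximal torus of $\hS$.
\end{proof}

We now introduce the groups to which our problem will be reduced. They are the
$1$-rarefied groups of \cite{FLP}, except that the simple quotient is not restricted.

\begin{defi}
A \emph{rarefied cover} of $S$ is a group $H$ with $H/\Phi(H)\simeq S$. Let $p\in\pi(S)$
be a prime for which $S$ has cyclic Sylow subgroups, and let $r\neq p$ be a prime. We
say that $p$ is \emph{free in characteristic $r$} if there are a rarefied cover $H$ of
$S$ with $p\nmid|\Phi(H)|$ and a faithful irreducible $\mathbb F_rH$-module $V$, such
that $C_V(x)=0$ for all $x\in H$ of order $p$.
\end{defi}

Note that $\pi(H)=\pi(S)$, and that every proper normal subgroup of $H$ lies in
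$\Phi(H)$. A free prime never belongs to $\Sigma$.

\begin{lemma}\label{parabolic}
Let $S$ be of Lie type, and let $p\neq\ell$ be free in characteristic $r\neq\ell$. Then
$p$ is anisotropic, or else $\ell=2$ and $p$ is a Fermat prime.
\end{lemma}
\begin{proof}
Suppose that $x\in H$ has order $p$ and that its image lies in a proper parabolic
subgroup of $S$, with unipotent radical $U$. Since $C_S(U)\leq U$, the element $x$ acts
nontrivially on $U$. The preimage of $U$ in $H$ is a $p'$-group, so it has an
$x$-invariant Sylow $\ell$-subgroup. This subgroup maps onto $U$, and Lemma \ref{HH}
applies to it.
\end{proof}

The last result of this section is the one on which the colouring hinges. For
quasisimple $H$, much more precise information is available in \cite{Za}. We give a
direct argument.

\begin{prop}\label{free}
Let $S$ be of Lie type, and suppose that $b$ has two distinct odd prime divisors. Let
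$p$ be separated in $S$ from $\ell$, and free in some characteristic $r\notin\pi(S)$.
Then $S$ is classical and $p$ is anisotropic.
\end{prop}
\begin{proof}
We have $q\geq\ell^{15}$, and $q=q_0^f$ for some prime $f\geq5$. Let $m$ be the rank of
the algebraic group, halved in the case of the Suzuki and Ree groups. Then
$|S|\leq q^{7m^2}$. The maximal tori of $\hS$ have order at most $(\sqrt q+1)^{2m}$, so
this number also bounds $p$. By the Landazuri--Seitz bounds \cite[Table 5.3.A]{KL}, a
nontrivial irreducible projective representation of $S$ in characteristic other than
$\ell$ has degree at least
\begin{equation}\label{LS}
q^m/3\quad\text{in all cases},\qquad
q^{m+1/2}/2\quad\text{if $S$ is of exceptional type}.
\end{equation}

Take $H$ and $V$ as in the definition, and let $x\in H$ have order $p$. Since
$r\nmid|H|$, an absolutely irreducible constituent of $V$ lifts to a faithful
irreducible complex representation of $H$ in which $x$ has no eigenvalue $1$. Its
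character $\chi$ satisfies
\begin{equation}\label{sum}
\sum_{j=0}^{p-1}\chi(yx^j)=0\qquad\text{for all }y\in H.
\end{equation}
We proceed by steps.

\smallskip\noindent
{\it 1) $\Phi(H)$ is central in $H$.}

The conjugates of $x$ generate $H$. So, by Lemma \ref{HH}, every abelian normal subgroup
of $H$ is central. Suppose that $E\leq\Phi(H)$ is minimal among the noncentral normal
subgroups of $H$. Then $E$ has prime power order and $[E,x]\neq1$. By Lemma \ref{HH},
$E$ is a nonabelian $2$-group and $p$ is a Fermat prime. Moreover $Z(E)\leq Z(H)$, and
$B=E/Z(E)$ is a chief factor of $H$ on which $x$ acts nontrivially. As $\Phi(H)$ is
nilpotent, $B$ is an irreducible $\mathbb F_2S$-module.

The module affording $\chi$ is a tensor product $V_1\otimes V_2$, where $E$ acts
irreducibly on $V_1$ and trivially on $V_2$, and $\dim V_1=|B|^{1/2}$. Here $x$ acts as
a tensor product $x_1\otimes x_2$ of unitary maps. A transversal to $Z(E)$ in $E$ is a
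basis of $\mathrm{End}(V_1)$, and computing the trace of conjugation by $x_1$ in this
basis gives $|\mathrm{tr}\,x_1|^2=|C_B(x)|$. The same holds for the nontrivial powers
of $x$, so
$$|\chi(x^j)|\leq\chi(1)\,|[B,x]|^{-1/2}\qquad(0<j<p).$$
By \eqref{sum} we get $|[B,x]|\leq(p-1)^2$. A nontrivial irreducible
$\mathbb F_2\langle x\rangle$-module has more than $p$ elements, so $[B,x]$ is
irreducible. Hence the eigenvalues of $x$ on $B$ other than $1$ are simple.

Assume that $\ell$ is odd, and put $z=m\log_2q$. Then $z>23m$, so
$\log_2|S|\leq7mz\leq z^2/3$. Also $\dim[B,x]\leq2\log_2p\leq4z$. Since $S$ is generated
by at most $\log_2|S|$ conjugates of the image of $x$, we obtain $\dim B\leq4z^3/3$. Now
\eqref{LS} gives $2^z\leq4z^3$, which is false for $z>23$.

Assume that $\ell=2$, and regard $x$ as an element of order $p$ in $\hS$. The subgroups
of order $p$ are conjugate, so by Lemma \ref{subfield} we may suppose that
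$x\in\hS(q_0)$. Thus $x$ is fixed by a field automorphism $\varphi$ of order $f$. Let
$L$ be an irreducible constituent of $B\otimes\overline{\mathbb F}_2$. Then $L^\varphi$
is a Galois conjugate of $L$, hence also a constituent, and $x$ has the same eigenvalues
on both. This forces $L^\varphi\simeq L$. By Steinberg's tensor product theorem,
$$L\simeq L_0\otimes L_0^{\varphi}\otimes\dots\otimes L_0^{\varphi^{f-1}}$$
for a nontrivial irreducible $\hS$-module $L_0$. Let $\alpha\neq\beta$ be eigenvalues of
$x$ on $L_0$. Then $\alpha^{f-1}\beta$ and $\alpha^{f-2}\beta^2$ are distinct multiple
eigenvalues of $x$ on $L$. One of them differs from $1$, a contradiction.

\smallskip\noindent
{\it 2) If $T=C_H(x)$ and $N=N_H(\langle x\rangle)$, then $\chi(1)\leq p\,|N:T|$.}

By step {\it 1)} the group $H$ is quasisimple. As $q\geq2^{15}$, it is a quotient of
$\hS$. By Lemma \ref{regular}, $T$ is the image of a maximal torus. Let $T_0$ be the set
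of elements of $T$ of order divisible by $p$. Every element of $T_0$ has $x$ as a power,
so $T_0$ has $|H:N|$ pairwise disjoint conjugates. Hence
$\sum_{y\in T_0}|\chi(y)|^2\leq|N|$. Each coset of $\langle x\rangle$ in $T$ has at most
one element outside $T_0$. Since $T$ is abelian, \eqref{sum} and the Cauchy--Schwarz
inequality give
$$|T|\,\chi(1)\leq\sum_{y\in T}|\chi(y)|^2\leq p\sum_{y\in T_0}|\chi(y)|^2\leq p\,|N|.$$

\smallskip\noindent
{\it 3) Conclusion.}

The group $N/T$ is cyclic of order dividing $p-1$, and it embeds in the Weyl group. If
$S$ is exceptional, then $|N:T|\leq30$ and $m\leq8$, so $p<2q^m$. Therefore
$\chi(1)<60q^m<q^{m+1/2}/2$, against \eqref{LS}. Hence $S$ is classical.

If $p$ is not anisotropic, it divides $|\hS(q_0)|$ by Lemmas \ref{parabolic} and
\ref{subfield}. Then $p\leq(q_0+1)^m\leq q_0^{2m}$, and
$\chi(1)<p^2\leq q^{4m/5}\leq q^m/8$. This again contradicts \eqref{LS}.
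\end{proof}

\section{Rarefied sections and colourings}

We begin with the reduction which connects a missing edge of $\Gamma(G)$ to the previous
section.

\begin{lemma}\label{rarefy}
Let $C\unlhd G$, and suppose that $G/C$ is almost simple with socle $S$. If
$p\in\pi(S)\setminus\pi(C)$ is separated from $r\in\pi(C)$, then $p$ is free in
characteristic $r$.
\end{lemma}
\begin{proof}
By Lemma \ref{frattini}, $p$ is thin. By the theorems of Burnside and Brauer--Suzuki, a
Sylow $2$-subgroup of $S$ is neither cyclic nor generalized quaternion. So $p$ is odd and
$S$ has cyclic Sylow $p$-subgroups.

Let $R$ be a Sylow $r$-subgroup of $C$. Then $N_G(R)$ maps onto $G/C$. Choose
$H_0\leq N_G(R)$ minimal subject to having image $S$, so that $H_0\cap C=\Phi(H_0)$. Let
$V$ be a minimal nontrivial $H_0$-invariant subgroup of $Z(R)$. The elements of order $p$
in $H_0$ have no nontrivial fixed points on $V$. In particular $C_{H_0}(V)$ is a proper
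normal subgroup of $H_0$, so it lies in the $p'$-group $\Phi(H_0)$. Now $H=H_0/C_{H_0}(V)$
and $V$ are as required.
\end{proof}

For the next two lemmas $G$ is nonsolvable. Let $\cN$ be the set of primes dividing the
order of some nonabelian composition factor, so that $2\in\cN$. We divide
$\pi(G)\setminus\cN$ into three sets:
\begin{itemize}
\item $\cF$, the thin primes dividing $|G:G'|$;
\item $\cM$, the other thin primes;
\item $\cZ$, the primes which are not thin.
\end{itemize}
Let $\cR\subseteq\cN$ consist of the primes dividing the orders of at least two
nonabelian composition factors.

\begin{lemma}\label{global}
Each of $\cF$, $\cM$ and $\cZ\cup\cR$ is a clique. No prime in $\cR$ is separated from a
prime in $\cN$.
\end{lemma}
\begin{proof}
The last assertion follows from Lemma \ref{two}, and $\cF$ is a clique because $G/G'$ is
abelian. Given two primes outside $\cN$, some normal subgroup has order divisible by
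exactly one of them. So $\cZ$ and $\cM$ are cliques, by parts (2) and (3) of Lemma
\ref{frattini} respectively.

Suppose that $p\in\cR$ is separated from $r\in\cZ$. In a chief series, let $L/K$ be the
lowest nonabelian factor of order divisible by $p$. Since $r$ is not thin, Lemma
\ref{frattini}(2) shows that $r$ divides $|L|$, and hence $|K|$. Now apply Lemma
\ref{frattini}(1) to $K$. If $p$ is odd, then $G/K$ has cyclic Sylow $p$-subgroups,
against Lemma \ref{cyclic}. If $p=2$, a Sylow $2$-subgroup of $G/K$ has a cyclic subgroup
of index at most $2$. Then at most one composition factor of $G/K$ has noncyclic Sylow
$2$-subgroups, which is again a contradiction.
\end{proof}

Fix a chief series of $G$. For each nonabelian simple factor $X$ in it, put
$\pi_X=\pi(X)\setminus\cR$. These sets partition $\cN\setminus\cR$, and by Lemma
\ref{two} primes in different sets are adjacent.

Consider one such $X$. Let $C=C_G(X)$ and $A=G/C$. Then $A$ is almost simple with socle
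$S\simeq X$, and all other nonabelian composition factors of $G$ occur in $C$. Define
$$\cD=\pi(S)\setminus\bigl(\pi(C)\cup\pi(A/S)\bigr),\qquad
\cE=\pi(A/S)\setminus\Sigma(S).$$
Thus $\cD\subseteq\pi_X$, and two primes of $\cD$ are separated in $G$ if and only if
they are separated in $S$. Let $\cW$ be the set of primes in $\pi_X\setminus(\cD\cup\cE)$
which are not thin. By Lemma \ref{cyclic}, the only prime of $\pi_X$ which can lie outside
$\cD\cup\cE\cup\cW$ is $2$, and this happens precisely when $2$ is thin.

We call a prime of $\cD$ \emph{critical} if it is separated both from some prime in $\cE$
and from some prime in $\cW\cup\cZ$.

\begin{lemma}\label{local}
With this notation, the following hold.
\begin{enumerate}
\item $\cE\cup\cF$ is a clique. If a prime in $\cF\cup\cM$ is separated from a prime in
$\pi_X$, then it lies in $\cE\cap\cF$.
\item $\cW\cup\cZ$ is a clique.
\item If a prime in $\cZ$ is separated from a prime in $\cD$, then it divides $|C|$.
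\item If $p$ is critical, then $S$ is of Lie type, $p$ is separated in $S$ from $\ell$,
and $p$ is simplicial in $\Gamma(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{outer}(2), all primes in $\cE\cup\cF$ divide $|G:G'|$. Let
$r\in\cF\cup\cM$ be separated from $p\in\pi_X$, and let $R$ be a Sylow $r$-subgroup of
$C$. As $R$ is cyclic, it is centralized by $N_G(R)'$. This group maps onto $A'$, so its
order is divisible by $p$. Therefore $R=1$, and $r$ divides $|A:S|$ but not $|S|$. Thus
$r\in\cE$, and consequently $r\in\cF$.

(2) Suppose that $p,r\in\cW\cup\cZ$ are separated. Neither is thin. So, in a chief series
through $C$, the lowest factor of order divisible by one of them has order divisible by
both. It is nonabelian, and must be $S$. Hence $p$ and $r$ lie in $\cW$ and do not divide
$|C|$. They therefore belong to $\Sigma(S)\cap\pi(A/S)$, against Lemma \ref{outer}(1).

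(3) Otherwise the prime would be thin, by Lemma \ref{frattini}(2) applied to the preimage
of $S$ in $G$.

(4) Since $p$ is separated from a prime in $\cE$, Lemmas \ref{outer}(2) and
\ref{subfield} show that $S$ is of Lie type, that $p\notin\Sigma\cup\{\ell\}$, and that
$p$ is not a Fermat prime if $\ell=2$. Let $r\in\cW\cup\cZ$ be separated from $p$. If
$r\in\Sigma\cup\{\ell\}$, we apply Lemma \ref{regular}. Otherwise $r$ divides $|C|$, by
(3) or by the definition of $\cW$. Then $p$ is anisotropic, by Lemmas \ref{rarefy} and
\ref{parabolic}. By the Borel--Tits theorem, the centralizer of an element of order $\ell$
lies in a proper parabolic subgroup. So $p$ is separated in $S$ from $\ell$, and Lemma
\ref{regular} applies again.
\end{proof}

Everything is now in place for the colouring.

\begin{proof}[Proof of Theorem \ref{main}]
Put $t=t(G)$. If $t\leq1$ the graph is complete, and if $G$ is solvable then
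$\theta(G)\leq3$ by \cite{GKLNS}. So let $G$ be nonsolvable and $t\geq2$. We use the
colours $0,1,\dots,t$.

Give colour $0$ to $\cF$, colour $1$ to $\cM$, and colour $t$ to $\cZ\cup\cR$. By Lemma
\ref{global} this is a colouring. A prime in $\pi_X$ can be separated only from primes in
$\pi_X\cup\cF\cup\cZ$, by Lemmas \ref{two} and \ref{local}(1). So we may extend the
colouring to each $\pi_X$ independently. Fix $X$ and keep the notation above.

If $2\in\pi_X$ is thin, then $G/O_{2'}(G)$ has a central involution by the Brauer--Suzuki
theorem. So $2$ is separated from no prime in $\cN$. We give it colour $1$ and need not
consider it again. Give colour $0$ to $\cE\cap\pi_X$, as Lemma \ref{local}(1) permits.

It remains to colour $\cD\cup\cW$. By Lemma \ref{local}(1), any colouring of this set is
compatible with the colours already assigned, provided that it obeys the following rule.
\begin{quote}
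$(*)$\quad A prime of colour $0$ is separated from no prime in $\cE$, and a prime of
colour $t$ is separated from no prime in $\cZ$.
\end{quote}

Intersect the partition of Lemma \ref{split} with $\cD$. At most $t$ of the sets
$Y_1,\dots,Y_k$ meet $\cD$. Allowing empty sets, we obtain a partition into cliques
$$\cD=\cD_0\cup\cD_1\cup\dots\cup\cD_t,\qquad\cD_0=\cD\cap Y_0,$$
in which primes from different sets among $\cD_1,\dots,\cD_t$ are separated. By Lemma
\ref{local}(4), $\cD_0$ contains no critical prime. By the definition of $t$, for every
prime $p\in\pi(G)$ there is an index $i\geq1$ such that $p$ is separated from no prime in
$\cD_i$. We say that such an index is \emph{available} for $p$.

\smallskip\noindent
{\it Case 1. One of $\cD_1,\dots,\cD_t$ contains no critical prime.}

Let it be $\cD_t$. Give colour $i$ to $\cD_i$ for $1\leq i<t$, and colour $t$ to $\cW$.
If $p\in\cD_0$ is separated from a prime in $\cD_t$, colour $p$ with an available index,
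which is less than $t$.

The remaining primes of $\cD_0$, together with $\cD_t$, form a clique without critical
primes. Give colour $0$ to those which are separated from no prime in $\cE$. The others
are separated from no prime in $\cW\cup\cZ$, and we give them colour $t$. By Lemma
\ref{local}(2), this is a colouring which obeys $(*)$.

\smallskip\noindent
{\it Case 2. Each of $\cD_1,\dots,\cD_t$ contains a critical prime.}

Now $S$ is of Lie type. If $\cE$ consisted of a single prime, no index would be available
for it. So $|\cE|\geq2$, and $b$ has two distinct odd prime divisors by Lemma
\ref{outer}(2).

Let $p\in\cD_1\cup\dots\cup\cD_t$. In $\Gamma(S)$ it is a twin of a critical prime, so it
is separated in $S$ from $\ell$. Suppose that $p$ is also separated from some $r\in\cZ$.
By Lemmas \ref{local}(3) and \ref{rarefy}, $p$ is free in characteristic $r\notin\pi(S)$.
By Proposition \ref{free}, $S$ is classical and $p$ is anisotropic. Lemma \ref{classical}
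shows that all such primes $p$ lie in the same set $\cD_i$. Since $t\geq2$, we can number
the sets so that no prime in $\cD_t$ is separated from a prime in $\cZ$.

Give colour $i$ to $\cD_i$ for $1\leq i\leq t$. Let $\cD_0'$ be the set of primes in
$\cD_0$ which are separated from some prime in $\cE$, and give colour $0$ to
$\cD_0\setminus\cD_0'$. As $\cD_0'$ has no critical prime, Lemma \ref{local}(2) shows that
$\cD_0'\cup\cW\cup\cZ$ is a clique. So we may colour each prime in $\cD_0'\cup\cW$ with
any index available for it. This colouring obeys $(*)$, and the Theorem is proved.
\end{proof}

\section{Some applications}

We first answer Maslova's question.

\begin{thm}\label{maslova}
If $G$ is a finite group with $t(G)\leq2$, then $\Gamma(G)$ is isomorphic to the prime
graph of a finite solvable group.
\end{thm}
\begin{proof}
The complement of $\Gamma(G)$ is triangle-free by hypothesis, and $3$-colourable by
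Theorem \ref{main}. The characterization in \cite{GKLNS} applies.
\end{proof}

To see that Theorem \ref{main} is sharp, we use field automorphisms to realize a graph
construction of Descartes \cite{De}.

\begin{thm}\label{sharp}
For every $t\geq2$ there is a finite group $G$ with $t(G)=t$ and $\theta(G)=t+1$.
\end{thm}
\begin{proof}
Put $n=2t-1$, and $e_i=t-1+i$ for $1\leq i\leq t$. Choose a set $F$ of $t(t-1)+1$ primes
in an interval $(y,2y)$ with $y>n+1$, and let $a$ be their product. Then $a$ is coprime
to $f-1$ for every $f\in F$.

For each $t$-subset $J=\{f_1<\dots<f_t\}$ of $F$ choose primes
$p_{J,i}\equiv1\pmod{e_if_i}$, all distinct and larger than $na+1$. By Dirichlet's theorem
there is a prime $\ell_J$ which has order $e_if_i$ modulo $p_{J,i}$ for each $i$, and
which is a primitive root modulo every $f\in F$ and every $p_{J',i}$ with $J'\neq J$. Let
$q_J=\ell_J^{f_1\cdots f_t}$ and $S_J=\PSL_n(q_J)$. Then $|S_J|$ is divisible by no
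$f\in F$ and by no $p_{J',i}$ with $J'\neq J$. Moreover $q_J$ has order $e_i$ modulo
$p_{J,i}$.

Let a cyclic group of order $a$ act on $\prod_JS_J$, inducing on $S_J$ the full group of
field automorphisms, and form the semidirect product $G_0$. Let $G$ be the direct product
of $G_0$ with cyclic groups of order $s$, one for each $s\in\pi(G_0)$ other than the
$p_{J,i}$ and the members of $F$. These primes $s$ are adjacent to all other vertices.

For $i\neq j$, both $e_i+e_j$ and $\mathrm{lcm}(e_i,e_j)$ exceed $n$. So $p_{J,i}$ and
$p_{J,j}$ are separated. The order of $q_J^{1/f_j}$ modulo $p_{J,i}$ is $e_i$ for
$j\neq i$, and is $e_if_i>n$ for $j=i$. So $f_i$ is the only member of $F$ separated from
$p_{J,i}$. There are no other separated pairs, and hence $t(G)=t$.

In a colouring with $t$ colours, some $t$-subset $J$ of $F$ would be monochromatic. The
primes $p_{J,1},\dots,p_{J,t}$ would then need $t$ further colours. So $\theta(G)>t$, and
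Theorem \ref{main} gives $\theta(G)=t+1$.
\end{proof}

We turn to the invariant $\sigma(G)$. It cannot increase on passing to a subgroup, so here
the reduction of \cite{FLP} can be carried out on all layers at once.

\begin{lemma}\label{tower}
Let $X_1,\dots,X_k$ be the factors of a chief series of $G$, and let $U_i$ be a nilpotent
Hall subgroup of $X_i$. Then $G$ has a solvable subgroup whose order is divisible by every
prime in $\bigcup_i\pi(U_i)$.
\end{lemma}
\begin{proof}
Let $X_1$ be the lowest factor. By induction, $G/X_1$ has a solvable subgroup $L/X_1$
which accounts for $U_2,\dots,U_k$. By Wielandt's theorem on nilpotent Hall subgroups, all
subgroups of $X_1$ of order $|U_1|$ are conjugate in $X_1$. So $L=X_1N_L(U_1)$. Choose
$H\leq N_L(U_1)$ minimal subject to $L=X_1H$. Then $H\cap X_1\leq\Phi(H)$, so $H$ is
solvable, and $U_1H$ is the required subgroup.
\end{proof}

\begin{thm}\label{cubic}
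There is a constant $c$ such that $|\pi(G)|\leq c\,\sigma(G)^3$ for every finite group $G$.
\end{thm}
\begin{proof}
Put $\sigma=\sigma(G)$, and let $S$ be a composition factor of $G$. We claim that $\pi(S)$
is covered by the prime sets of $O(\sigma^2)$ nilpotent Hall subgroups of $S$.

For cyclic and sporadic $S$ the Sylow subgroups suffice. They also suffice for
$S=\mathrm{Alt}(n)$. Indeed the sum of the first $\sigma+1$ odd primes exceeds $n$, so
Chebyshev's estimates give $n=O(\sigma^2\log2\sigma)$ and $|\pi(S)|=O(\sigma^2)$.

Let $S$ be of Lie type, with an ambient algebraic group of rank $m$ and Weyl group $W$. For
the $O(m)$ primes dividing $6\ell|W|$ we use Sylow subgroups. For any other prime
$p\in\pi(S)$, a Sylow $p$-subgroup lies in a maximal torus. When $S$ is classical, this
torus can be chosen to depend only on the order of $q$ modulo $p$, which is at most $2m+2$
(see \cite[Chapter 25]{MT}). The exceptional groups have boundedly many classes of maximal
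tori. So $O(m)$ abelian Hall subgroups account for all these primes.

It remains to bound $m$ for classical $S$. Such a group has a section $\PSL_n(q)$ with
$n\geq m/2$. If $7+8+\dots+j\leq n$, then Zsigmondy's theorem yields a block diagonal
element of this section whose order has at least $j-6$ prime divisors. Hence
$m=O(\sigma^2)$, and the claim follows.

The claim passes to direct powers of $S$, and so to the chief factors of $G$. By Lemma
\ref{tower}, $\pi(G)$ is covered by the prime sets of $O(\sigma^2)$ solvable subgroups. By
Keller's theorem \cite{Ke}, every solvable group $H$ satisfies $|\pi(H)|=O(\sigma(H))$.
Therefore $|\pi(G)|=O(\sigma^3)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{As} M. Aschbacher, \emph{Finite group theory}, 2nd ed., Cambridge Univ. Press, 2000.
\bibitem{De} B. Descartes, Solution to advanced problem 4526, \emph{Amer. Math. Monthly}
\textbf{61} (1954).
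\bibitem{EKPS} T. J. Edwards, T. M. Keller, R. M. Pesak and K. Sellakumaran Latha, The prime
graphs of groups with arithmetically small composition factors, \emph{Ann. Mat. Pura Appl.}
\textbf{203} (2024).
\bibitem{FHK} C. Florez, J. Higgins, K. Huang, T. M. Keller, D. Shen and Y. Yang, The prime
graphs of some classes of finite groups, \emph{J. Pure Appl. Algebra} \textbf{226} (2022).
\bibitem{FLP} F. Fumagalli, F. Leinen and O. Puglisi, A reduction theorem for nonsolvable
finite groups, \emph{Israel J. Math.} \textbf{232} (2019).
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite
simple groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{GM} I. B. Gorshkov and N. V. Maslova, Finite almost simple groups whose
Gruenberg--Kegel graphs coincide with Gruenberg--Kegel graphs of solvable groups,
\emph{Algebra Logic} \textbf{57} (2018).
\bibitem{GKLNS} A. Gruber, T. M. Keller, M. L. Lewis, K. Naughton and B. Strasser, A
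characterization of the prime graphs of solvable groups, \emph{J. Algebra} \textbf{442} (2015).
\bibitem{HY} N. N. Hung and Y. Yang, On the prime divisors of element orders,
\emph{Math. Nachr.} \textbf{294} (2021).
\bibitem{JK} E. Jabara and T. M. Keller, On Huppert's $\rho$-$\sigma$ conjecture for primes in
the orders of elements, arXiv:2610.25571.
\bibitem{Ke} T. M. Keller, A linear bound for $\rho(n)$, \emph{J. Algebra} \textbf{178} (1995).
\bibitem{Kou} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved problems in group theory.
The Kourovka Notebook}, arXiv:1401.0300.
\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical
groups}, Cambridge Univ. Press, 1990.
\bibitem{LMMVZ} M. L. Lewis, J. Mirzajani, A. R. Moghaddamfar, A. V. Vasil'ev and
M. A. Zvezdina, Simple groups whose Gruenberg--Kegel graph or solvable graph is split,
\emph{Bull. Malays. Math. Sci. Soc.} \textbf{43} (2020).
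\bibitem{Lu} M. S. Lucido, The diameter of the prime graph of a finite group,
\emph{J. Group Theory} \textbf{2} (1999).
\bibitem{MT} G. Malle and D. Testerman, \emph{Linear algebraic groups and finite groups of Lie
type}, Cambridge Univ. Press, 2011.
\bibitem{Mo} A. Moret\'o, On the number of different prime divisors of element orders,
\emph{Proc. Amer. Math. Soc.} \textbf{134} (2006).
\bibitem{Va} A. V. Vasil'ev, On connection between the structure of a finite group and the
properties of its prime graph, \emph{Siberian Math. J.} \textbf{46} (2005).
\bibitem{Wi} J. S. Williams, Prime graph components of finite groups, \emph{J. Algebra}
\textbf{69} (1981).
\bibitem{Za} A. E. Zalesskii, Minimal polynomials and eigenvalues of $p$-elements in
representations of quasi-simple groups with a cyclic Sylow $p$-subgroup,
\emph{J. London Math. Soc.} \textbf{59} (1999).
\bibitem{Zh} J. Zhang, Arithmetical conditions on element orders and group structure,
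\emph{Proc. Amer. Math. Soc.} \textbf{123} (1995).
\end{thebibliography}
\end{document}
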